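\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Invariants of compact groups in class $\cC^r$]{The loss of differentiability for invariants of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 57S15, 13A50, 20F55}
\keywords{Compact Lie groups, reflection groups, Hilbert mapping, functions of class $\cC^r$, H\"older classes, \L ojasiewicz exponent.}

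\begin{abstract}
Let $G$ be a compact Lie group acting orthogonally on $\R^n$, $P$ the mapping given by a minimal system of homogeneous generators of the invariant polynomials, and $h$ their highest degree. We construct one linear mapping $f\mapsto F$, with $f=F\circ P$, which is continuous from the invariant functions of class $\cC^r$ to $\cC^{[r/h]}$ for every $r$, and from the H\"older class of order $s$ to that of order $s/h$ for every $s>0$. For no group can $h$ be replaced by a smaller number. We also determine the asymptotic loss: a linear mapping that is continuous from $\cC^{[qk]+c}$ to $\cC^k$ for some $c$ and all $k$ exists if and only if $q\ge\mu$, where $\mu$ is a rational \L ojasiewicz exponent of the complex quotient. One has $\mu<h$ exactly when the invariants of degree less than $h$ define the null cone.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact Lie group acting orthogonally on $V=\R^n$, $n\ge1$. Choose a minimal system $p_1,\dots,p_m$ of homogeneous generators of the algebra of invariant polynomials. Let $d_i=\deg p_i$ and $h=\max d_i$, and let $P=(p_1,\dots,p_m)$ be the Hilbert mapping. Extending theorems of Whitney \cite{Wh} and Glaeser \cite{Gl}, Schwarz \cite{S1} proved that every invariant $f$ of class $\cC^\infty$ is $F\circ P$ with $F$ of class $\cC^\infty$. Mather \cite{Ma} made $F$ depend linearly and continuously on $f$. We call a linear mapping $E$, defined on a space of invariant functions, a \emph{section} if $(Ef)\circ P=f$.

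In finite class, derivatives are lost. Symmetric functions were treated by Barban\c con \cite{B1} and finite groups by Barban\c con and Ra\"\i s \cite{BR}. For compact groups there is an integer $q$ such that $f\in\cC^{qk}$ gives $F\in\cC^k$; see Rumberger \cite{Ru}, whose result we quote from the account in \cite{Ra}. Composition with general analytic mappings is studied in \cite{BMP} and \cite{BCM}. For finite reflection groups, Barban\c con \cite{B2} obtained for each $r$ a continuous section from $\cC^r$ to $\cC^{[r/h]}$, and he studied its range in \cite{B3}.

We show that the bound $[r/h]$ holds for all compact groups, that one section serves for all $r$, and that the fractional part of $r/h$ is not lost. For real $s>0$, let $j$ be the integer with $j<s\le j+1$. We denote by $\Lip^s$ the space of functions of class $\cC^j$ whose derivatives of order $j$ are locally H\"older with exponent $s-j$. All function spaces carry their usual Fr\'echet topologies.

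\begin{thm}\label{thm1}
There is a section $E:\cC^0(\R^n)^G\to\cC^0(\R^m)$ which induces continuous mappings
\[
\cC^r(\R^n)^G\to\cC^{[r/h]}(\R^m),\qquad \Lip^s(\R^n)^G\to\Lip^{s/h}(\R^m)
\]
for $r=0,1,\dots,\infty$ and for all real $s>0$. For every $G$, this statement becomes false if $h$ is replaced by a smaller positive number.
\end{thm}

A smaller factor may become possible if a fixed number of additional derivatives is given away. Say that a section $\cC^\infty(\R^n)^G\to\cC^\infty(\R^m)$ has \emph{slope} $q>0$ if there is an integer $c\ge0$ such that, for every $k$, it is continuous from the $\cC^{[qk]+c}$ topology to the $\cC^k$ topology. Put
\[
X=P(\R^n),\qquad Z=P(\C^n),\qquad \tau(z)=\inf\{|\im v| : v\in\C^n,\ P(v)=z\}\quad(z\in Z).
\]
Let $\mu$ be the least $q>0$ for which there is a constant $C$ such that
\begin{equation}\label{loj}
\tau(z)^q\le C\diam\Gamma
\end{equation}
whenever $\Gamma$ is a path in $Z\cap\{|w|\le1\}$ joining a point of $X$ to $z$. We shall see that $\mu$ exists and is rational. Let $\sigma$ be the least $d$ such that the $p_i$ of degree at most $d$ have the same common complex zeros as all the $p_i$.

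\begin{thm}\label{thm2}
There is a section of slope $q$ if and only if $q\ge\mu$. For some integer $c$ there is even a section which maps $\cC^{[\mu k]+c}(\R^n)^G$ continuously into $\cC^k(\R^m)$ for every $k$. Moreover $\sigma\le\mu\le h$, and $\mu=h$ if and only if $\sigma=h$.
\end{thm}

For a reflection group $\mu=h$. For the rotation subgroup of the Weyl group of $E_8$, $h=120$ and $\mu=30$. Section 7 also gives lower bounds that do not assume linearity.

Two Hilbert mappings are real polynomial functions of each other. Hence neither the theorems nor the numbers $h,\sigma,\mu$ depend on the choice of $P$.

\section{The Hilbert mapping}

For $t\in\C$ and $y\in\C^m$ we write $t\cdot y=(t^{d_i}y_i)_i$ and $\nu(y)=\max|y_i|^{1/d_i}$. Thus $P(tv)=t\cdot P(v)$, and $\tau(t\cdot z)=t\tau(z)$ for $t>0$. The weight of the monomial $y^\alpha$ is $\langle d,\alpha\rangle=\sum d_i\alpha_i$. Open balls are denoted by $B(y,\delta)$. We use the following known facts.

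\begin{itemize}
\item[(A)] On $\R^n$, $P$ is proper and separates the orbits (\cite{S1}). In particular $X$ is closed.
\item[(B)] $Z$ is a closed, irreducible, normal algebraic subvariety of $\C^m$, whose coordinate ring is $\C[Z]=\R[V]^G\otimes\C$ (\cite{S2}). This ring is Cohen--Macaulay (\cite{HR}). The dimension $e$ of $Z$ is the generic rank of $dP$.
\item[(C)] Every invariant entire function on $\C^n$ is $F\circ P$ with $F$ entire on $\C^m$ (\cite{L2}).
\item[(D)] Let $x_0\in V$ and $y_0=P(x_0)$. The isotropy group $G'$ of $x_0$ acts on the normal space $V'$ to the orbit at $x_0$. We mark the objects attached to this slice representation with a prime. There is a real polynomial mapping $\Theta$ with $P(x_0+u)=\Theta(P'(u))$ on $V'$, and it induces an isomorphism of germs of complex spaces $(Z',0)\to(Z,y_0)$. This is Luna's slice theorem \cite{L1}, which applies at real points by \cite[\S5]{S2}.
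\end{itemize}

Let $\theta$ be the projection of $Z$ on the coordinates of degree at most $\sigma$. Since $\theta^{-1}(0)=\{0\}$, the graded Nakayama lemma shows that $\theta$ is a finite morphism.

\begin{lem}\label{slice}
In the situation of {\rm(D)}, with $x_0\ne0$, let $\Phi$ be a holomorphic mapping near $y_0$ in $\C^m$ which extends the local inverse of $\Theta$. Every $y\in X$ close to $y_0$ may be written $y=P(x_0+u)$ with $u\in V'$ and $\Phi(y)=P'(u)$. Moreover $h'\le h$ and $\sigma'\le\sigma$.
\end{lem}

The inequality $h'\le h$ is known (\cite{KLMR}).

\begin{proof}
For small $u\in V'$ we have
\begin{equation}\label{inv}
P'(u)=\Phi(P(x_0+u)).
\end{equation}
The orbits of these points $x_0+u$ fill a neighborhood of $Gx_0$. So the first assertion follows from (A).

The $p_i(x_0+u)$ lie in the graded algebra generated by the $G'$-invariants of degree at most $h$. Expanding \eqref{inv} in homogeneous terms, we see that the components of $P'$ lie in this algebra too. Hence $h'\le h$.

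We may choose $\Theta_i$ to involve only coordinates of degree at most $d_i$. Then the set of points of $Z'$ whose coordinates of degree at most $\sigma$ vanish is mapped by $\Theta$ into the finite set $\theta^{-1}(\theta(y_0))$. It is stable under $z'\mapsto t\cdot z'$, and $\Theta$ is injective on $Z'$ near $0$. So it is $\{0\}$, and $\sigma'\le\sigma$.
\end{proof}

Write $V=V_0\oplus V_1$, where $V_0=\R^{n_0}$ is the space of fixed vectors and $V_1=V_0^\perp$. We take $P$ of the form $P(a,v)=(a,P_1(v))$, with values in $\R^m=V_0\times\R^{m_1}$. To $t>0$ and $b\in V_0$ we attach the mappings
\begin{equation}\label{sim}
\lambda(x)=b+tx,\qquad \Lambda(y)=(b,0)+t\cdot y,\qquad\text{so that } P\circ\lambda=\Lambda\circ P.
\end{equation}

\begin{lem}\label{entire}
There is a continuous section $N$ from the invariant entire functions on $\C^n$ to the entire functions on $\C^m$, such that $N(f\circ\lambda)=(Nf)\circ\Lambda$ for all $t$ and $b$. It takes real functions to real functions, and polynomials of degree at most $l$ to polynomials of degree at most $l$.
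\end{lem}

\begin{proof}
Suppose first that $V_0=0$. By (C) and the open mapping theorem, there are $C$ and $\rho$ such that every invariant entire $g$ is $F\circ P$, with $|F|\le C\sup_{|v|\le\rho}|g|$ on the unit polydisc. The $\ell^2$ norm of the Taylor coefficients of $F$ has the same bound. If $g$ is homogeneous of degree $l$, we may discard the monomials of $F$ whose weight is not $l$.

For such $g$, let $Ng$ be the solution of weight $l$ with the least $\ell^2$ norm. It is linear in $g$, and real if $g$ is. If $f=\sum g_l$ is the homogeneous expansion of an invariant entire function, put $Nf=\sum Ng_l$. For $\nu(y)\le t$, Cauchy's inequality gives
\[
|Ng_l(y)|\le C(l+1)^m\,t^l\sup_{|v|\le\rho}|g_l|\le C(l+1)^m\,2^{-l}\sup_{|v|\le2t\rho}|f|.
\]
So the series converges and $N$ is continuous. It commutes with dilations because it is graded. In general we apply this construction to $f(a,\cdot)$, with $a$ as a holomorphic parameter.
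\end{proof}

\begin{rem}\label{glue}
A \emph{section over} $U\subset\R^m$ is a linear mapping $E_U$ with $(E_Uf)\circ P=f$ on $P^{-1}(U)$. Sections over open sets $U_i$ are glued by a partition of unity, as $\sum\chi_iE_{U_i}$, and this preserves their continuity properties. If $U$ is bounded, it suffices to define $E_U$ for $f$ with compact support, since we may first multiply $f$ by a radial cutoff function equal to $1$ on $P^{-1}(U)$.
\end{rem}

\section{Chow forms and the exponent $\mu$}

We recall some properties of Chow forms (\cite{Ch}, \cite{GKZ}). Let $Y$ be an effective cycle of dimension $l<n$ in $\mathbf P^n\supset\C^n$, with support $|Y|$. Its Chow form $\mathrm{Ch}_Y(\ell_0,\dots,\ell_l)$, defined up to a scalar, is a polynomial in $l+1$ affine functions, homogeneous of degree $\deg Y$ in each. It vanishes exactly when the corresponding projective hyperplanes have a common point on $|Y|$. The cycles of given dimension and degree, topologized by their Chow forms, form a compact space. On this space $|Y|$ varies continuously for the Hausdorff distance.

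\begin{lem}\label{pole}
There are constants $D$ and $C$ with the following property. If $z\in Z$ and $0<\rho\le\min(1,\tau(z))$, there is a real polynomial $Q$, of degree at most $D$ and with coefficients bounded by $C$, such that $Q(z)=0$ and such that $g=Q\circ P$ satisfies, on every ball $B\subset\R^n$,
\[
g\ge c_B\,\rho^D,\qquad |\partial^\beta(1/g)|\le C_{B,\beta}\,\rho^{-D-|\beta|}.
\]
The constants $c_B>0$ and $C_{B,\beta}$ do not depend on $z$ or $\rho$.
\end{lem}

\begin{proof}
For a cycle $Y$ as above and $w\in\C^n$, let $a_Y(w)$ be the vector of coefficients of the polynomial
\[
(\xi_0,\dots,\xi_l)\mapsto\mathrm{Ch}_Y\big(\xi_0(\cdot-w),\dots,\xi_l(\cdot-w)\big),
\]
where the $\xi_i$ are linear forms. Then $a_Y$ is a polynomial mapping of degree at most $n\deg Y$. It vanishes at $w$ if and only if all linear spaces of codimension $l+1$ through $w$ meet $|Y|$, that is, if and only if $w\in|Y|$. When $|Y|$ meets $\C^n$, we claim that
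\begin{equation}\label{chow}
|a_Y(w+u)|\le C|a_Y(w)|\qquad\text{for }|u|\le\dist(w,|Y|),
\end{equation}
with $C$ depending only on $n$ and $\deg Y$. After a translation, a dilation and a normalization, we may suppose that $w=0$, that the distance is $1$, and that $\mathrm{Ch}_Y$ has norm $1$. The left side is then bounded. The cycles whose support misses the open unit ball form a compact set, on which $|a_Y(0)|$ is continuous and positive. This proves \eqref{chow}.

Let $Y$ run through the projective closures of the irreducible components of $P^{-1}(z)\subset\C^n$. By B\'ezout's inequality the sum of their degrees is at most $h^m$. Using the Hermitian product, put
\[
A(w)=\prod_Y\langle a_Y(w),a_Y(\bar w)\rangle,\qquad g(w)=\int_GA(\gamma w)\,d\gamma.
\]
These are polynomials in $w$ whose degree is at most a constant $D$. Both vanish on the $G$-stable set $P^{-1}(z)$. Every real point is at distance at least $\rho$ from this set. So $A$, and therefore $g$, is positive on $\R^n$, and \eqref{chow} gives
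\[
|g(x+u)|\le Cg(x)\qquad(x\in\R^n,\ u\in\C^n,\ |u|\le\rho).
\]
By Cauchy's inequality, $|\partial^\beta g(x)|\le C_\beta\rho^{-|\beta|}g(x)$. Normalize $g$ so that its coefficients have norm $1$. For $x\in B$ we get
\[
1\le C_B\max_{|\beta|\le D}|\partial^\beta g(x)|\le C'_B\rho^{-D}g(x).
\]
The chain rule gives $|\partial^\beta(1/g)|\le C'_\beta\rho^{-|\beta|}/g$. Finally we take $Q=Ng$.
\end{proof}

Let $\Omega(\delta)$ be the supremum of $\tau(z)$ when $y\in X$, $|y|\le1$, and $z$ lies in the connected component of $y$ in $Z\cap B(y,\delta)$.

\begin{lem}\label{mu}
The function $\tau$ is bounded on bounded sets. The number $\mu$ exists, is rational, and is at least $\sigma$. Moreover $\Omega(\delta)\asymp\delta^{1/\mu}$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $y\in X$ and $z\in Z$, with $|y|\le1$ and $|z|\le2$. If $\rho=\min(1,\tau(z))$ is positive, Lemma \ref{pole} gives $c\rho^D\le Q(y)-Q(z)\le C|y-z|$. Hence $\Omega(\delta)\to0$. Taking $y=0$ we see that $\tau$ is bounded near $0$, and then on bounded sets by homogeneity.

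Next, $\tau(z)>0$ if $z\notin X$. Indeed $\re\sum v_j^2=|\re v|^2-|\im v|^2$ is constant on $P^{-1}(z)$. So a sequence in this fiber with $\im v\to0$ would have a real limit point.

There is a point $z\neq0$ of $Z$ whose coordinates of degree less than $\sigma$ vanish. Replacing it by $\zeta\cdot z$ with a suitable $|\zeta|=1$, we may suppose that it is not real. The path $\{s\cdot z:0\le s\le t\}$ has diameter $O(t^\sigma)$, and $\tau(t\cdot z)=t\tau(z)$. Hence $\Omega(\delta)\ge c\delta^{1/\sigma}$ for small $\delta$.

By Hardt's triviality theorem (\cite[\S9.3]{BCR}), the connected components used to define $\Omega$ form a semialgebraic family. So $\Omega$ is semialgebraic, and $\Omega(\delta)\asymp\delta^{1/\mu_0}$ for a rational $\mu_0\ge\sigma$. Connected semialgebraic sets are path connected. By homogeneity, the unit ball in \eqref{loj} may be replaced by any bounded neighborhood of $0$. Thus \eqref{loj} is equivalent to $\Omega(\delta)^q=O(\delta)$, and $\mu=\mu_0$.
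\end{proof}

\section{Some division and extension properties}

The lemmas of this section serve only for Theorem \ref{thm2}. The first is classical.

\begin{lem}\label{div}
Let $\Delta\ne0$ be a polynomial of degree $M$ on $\C^e$. There is a constant $C$ such that $|H(u)|\le C\rho^{-M}\sup_{B(u,\rho)}|\Delta H|$ for every ball $B(u,\rho)$ and every holomorphic function $H$ on it.
\end{lem}

\begin{proof}
We may suppose that $H$ is holomorphic near the closed ball. Fix a unit vector $\xi$ at which the leading form of $\Delta$ has a value $c\ne0$. Then $\Delta(u+\zeta\rho\xi)=c\rho^M\prod(\zeta-\zeta_i)$. On $|\zeta|=1$ we have $|\zeta-\zeta_i|=|1-\bar\zeta_i\zeta|$. Apply the maximum principle to $H(u+\zeta\rho\xi)\prod(1-\bar\zeta_i\zeta)$.
\end{proof}

The next lemma is a semilocal extension with bounds, of the kind used in the fundamental principle of Ehrenpreis \cite{Eh}.

\begin{lem}\label{ext}
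There are positive constants $\kappa,C,M$ with the following property. For $y\in X$, $|y|\le1/2$ and $0<\delta\le1/2$, there is a linear mapping $L=L_{y,\delta}$ from the entire functions on $\C^m$ to the holomorphic functions on $B(y,\kappa\delta)$, such that $LH=H$ on $X\cap B(y,\kappa\delta)$ and
\[
|LH|\le C\delta^{-M}\sup\{|H(z)|:z\in Z,\ \tau(z)\le\Omega(2\delta)\}.
\]
\end{lem}

\begin{proof}
If $Z=\C^m$ we take the restriction to $B(y,\delta)$. Suppose that $e<m$.

Let $Y$ be an effective cycle in $\mathbf P^m$ with the same dimension and degree as $Z$. A generic linear mapping $\pi:\C^m\to\C^e$, which we take of norm at most $1$, is finite on $Z$ and on $|Y|\cap\C^m$. Its kernel meets $|Y|$ in a finite set. So there are $s\in(1/2,1)$ and $\eta\in(0,1)$ such that $|Y|$ misses the compact set $\{|\pi w|\le\eta,\ |w|=s\}$. The same triple $(\pi,s,\eta)$ serves for all cycles near $Y$. By compactness, finitely many triples serve for all cycles. Let $2\kappa$ be the least of their $\eta$.

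Choose from this list a triple which serves for the closure of $(Z-y)/\delta$. Put $B=B(\pi y,\eta\delta)$ and $Z_B=Z\cap\pi^{-1}(B)$. Then $Z_B\cap B(y,s\delta)$ is open and closed in $Z_B$. Let $W$ be the union of those of its connected components which meet $X$. Each of them contains a point $y'\in X$ with $|y'|\le1$, and lies in $B(y',2\delta)$. So $\tau\le\Omega(2\delta)$ on $W$. The function $\psi$ equal to $H$ on $W$ and to $0$ on $Z_B\setminus W$ is holomorphic on $Z_B$.

Through $\pi$, the Cohen--Macaulay domain $\C[Z]$ is a finite module over the polynomial ring $\C[u]$, $u\in\C^e$, and is therefore projective. So there are finitely many polynomials $\varphi_i$ and $\C[u]$-linear forms $\ell_i:\C[Z]\to\C[u]$ for which the first identity below holds for all $g\in\C[Z]$. The trace form of the extension of fraction fields is nondegenerate. So there are polynomials $\varphi_i^*$ and $0\ne\Delta\in\C[u]$ for which the second holds at generic $u$:
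\[
g=\sum_i(\ell_i(g)\circ\pi)\,\varphi_i,\qquad \Delta(u)\,\ell_i(g)(u)=\sum_{z\in Z,\ \pi z=u}\varphi_i^*(z)g(z).
\]
These data depend only on $\pi$. Since $\pi$ is finite on $Z$, the sheaves of holomorphic functions satisfy $\pi_*\mathcal O_Z=\C[Z]\otimes_{\C[u]}\mathcal O_{\C^e}$. Hence the $\ell_i$ and both identities extend to holomorphic functions on $Z_B$.

In particular $\ell_i(\psi)$ is holomorphic on $B$, and $|\Delta\ell_i(\psi)|\le C\sup_W|H|$. By Lemma \ref{div}, $|\ell_i(\psi)|\le C\delta^{-M}\sup_W|H|$ on $B(\pi y,\kappa\delta)$. We put $LH=\sum(\ell_i(\psi)\circ\pi)\varphi_i$. On $X\cap B(y,\kappa\delta)$, which is contained in $W$, this equals $\psi=H$.
\end{proof}

The last lemma is an identity principle. Its proof uses Robinson's field of asymptotic numbers (\cite{LR}).

\begin{lem}\label{ident}
Let $0<q<b$, and let $\rho_j\in(0,1)$ tend to $0$. Let $(x_j)$ be a bounded sequence in $\R^n$, let $y_j=P(x_j)$, and let $\Gamma_j$ be a path in $Z\cap B(y_j,\rho_j^b)$ from $y_j$ to $z_j$. Let $Q_j$ be polynomials of bounded degrees and with bounded coefficients. Suppose that there are $F_j\in\cC^\infty(\R^m)$ and constants $c,C_\alpha$ such that, for all $j$ and $\alpha$,
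\[
(F_jQ_j)\circ P=1\ \text{ on }\R^n,\qquad |\partial^\alpha F_j(y_j)|\le C_\alpha\,\rho_j^{-c-q|\alpha|}.
\]
Then $Q_j(z_j)\ne0$ for some $j$.
\end{lem}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on the indices. For a complex sequence $a=(a_j)$ put $\val a=\lim_{\mathcal U}\log|a_j|/\log\rho_j$. The sequences with $\val a>-\infty$, modulo those with $\val a=+\infty$, form a field $\K_0\supset\C$, and $\val$ is a nontrivial valuation on it. Let $\K$ be its completion. We denote by $x,y,z,\rho^b,Q$ the classes of the given sequences.

Let $\K\langle U\rangle$ be the Tate algebra of power series in $U=(U_1,\dots,U_m)$ whose coefficients tend to $0$. It is noetherian. Each of its maximal ideals meets $\K[U]$ in a maximal ideal with the same completed local ring (\cite[\S\S5.2.6, 7.1.1, 7.3.2]{BGR}). Let $I\subset\K[U]$ be generated by the $H(y+\rho^bU)$, where $H$ runs through the ideal of $Z$, and put
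\[
\mathcal A=\K\langle U\rangle/I\K\langle U\rangle.
\]
The completions of $\mathcal A$ at maximal ideals are completions of the normal domain $\K[U]/I\simeq\C[Z]\otimes_\C\K$ at maximal ideals. By Zariski's theorem on the analytic irreducibility of normal varieties (\cite[VIII, \S13]{ZS}), they are domains, of dimension $e$. So the local rings of $\mathcal A$ are domains, and $\mathcal A$ is a finite product of domains.

Every sequence $w_j\in\Gamma_j$ defines a point $w$ such that the coordinates of $(w-y)/\rho^b$ have nonnegative valuation. Substituting them for $U$ gives a homomorphism $\mathcal A\to\K$, which we call evaluation at $w$. Let $\varepsilon\in\mathcal A$ be the primitive idempotent with $\varepsilon(y)=1$. By Krull's theorem the domain $\varepsilon\mathcal A$ embeds in the completion $\widehat{\mathcal A}$ of $\mathcal A$ at $U=0$.

The substitution $U=\rho^{-b}(P(x+\xi)-y)$ defines a homomorphism
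\[
\iota:\widehat{\mathcal A}\to\K[[\xi_1,\dots,\xi_n]].
\]
We claim that it is injective. Otherwise its image has dimension $e'<e$, and is finite over a ring of power series in $e'$ of its elements. The characteristic is zero, so by differentiating the minimal equations of the $\iota(U_i)$ over this ring we find that $dP(x+\xi)$ has rank at most $e'$. This contradicts (B).

Let $F(U)$ be the class, taken coefficient by coefficient, of the Taylor series of $F_j(y_j+\rho_j^bU)$ at $U=0$. The coefficient of $U^\alpha$ has valuation at least $(b-q)|\alpha|-c$. Hence $F\in\K\langle U\rangle$. We view $Q$ as the element $Q(y+\rho^bU)$. Each coefficient of $\iota(FQ-1)$ is the class of the corresponding Taylor coefficients of $(F_jQ_j)\circ P-1$ at $x_j$, and so it vanishes. Consequently
\[
\varepsilon\,(FQ-1)=0\quad\text{in }\mathcal A.
\]

Suppose that all the $Q_j(z_j)$ vanish. Then $\varepsilon(z)=0$. Lift $\varepsilon$ to $\K\langle U\rangle$, and choose a polynomial over $\K_0$ which differs from this lift by a series whose coefficients all have valuation at least $1$. Represent it by a sequence of complex polynomials $\varepsilon_j$, written in the original coordinates of $\C^m$. For every sequence $w_j\in\Gamma_j$ we have $\varepsilon(w)\in\{0,1\}$, and therefore
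\[
\lim_{\mathcal U}\varepsilon_j(w_j)=\varepsilon(w)\in\{0,1\}.
\]
In particular $|\varepsilon_j(y_j)|>1/2>|\varepsilon_j(z_j)|$ for a set of indices belonging to $\mathcal U$. For these indices there is $w_j\in\Gamma_j$ with $|\varepsilon_j(w_j)|=1/2$. This is a contradiction.
\end{proof}

\section{Proof of Theorem 1.1}

Call a linear mapping \emph{admissible} if it maps $\cC^{hk}(V)^G$ continuously into $\cC^k$ for every $k\ge0$. We construct an admissible section by induction on the pair formed by the dimension of $G$ and its number of components. Induction through the slice representations goes back to \cite{S1}. If $V_1=0$, then $P$ is the identity, so we suppose $V_1\ne0$. Points of $\R^m=V_0\times\R^{m_1}$ are written $(a,w)$.

\subsection*{A partition of unity}
Choose $\psi\in\cC_c^\infty(V_0)$ whose integer translates have sum $1$, and $\chi\in\cC_c^\infty(\R^{m_1})$ equal to $1$ near $0$. Put
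\[
\Psi(a,w)=\psi(a)\big(\chi(w)-\chi(2\cdot w)\big).
\]
Its support $K$ is compact and misses $\{w=0\}$. Let $(\lambda,\Lambda)$ run through the mappings \eqref{sim} with $t\in2^{\mathbf Z}$ and $b\in t\mathbf Z^{n_0}$. On $\{w\ne0\}$ the sum $\sum\Psi\circ\Lambda^{-1}$ is locally finite and equal to $1$. A point $(a,w)$ lies in a bounded number of the sets $\Lambda(K)$, and for these
\begin{equation}\label{size}
t\asymp\nu(0,w),\qquad |a-b|\le Ct.
\end{equation}

\subsection*{Solution away from the fixed vectors}
Let $y_0\in K$. If $y_0\notin X$, the zero mapping is a section over a neighborhood of $y_0$. If $y_0=P(x_0)$, then $x_0\notin V_0$, so its isotropy group $G'$ is a proper closed subgroup of $G$. By induction there is a section $E'$ for $(G',V')$ which is continuous from $\cC^{h'k}$ to $\cC^k$ for all $k$. By Lemma \ref{slice},
\[
f\mapsto E'\big(f(x_0+\cdot)|_{V'}\big)\circ\re\Phi
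\]
is a section over a neighborhood of $y_0$. It is admissible since $h'\le h$. Gluing, we get an admissible $T_0:\cC^0(V)^G\to\cC^0(\R^m)$ which is a section over $K$.

\subsection*{Correction on the polynomials}
Fix a real radial Schwartz function $\phi$ whose Fourier transform equals $1$ near $0$ and is supported in the unit ball. Put $S_tf=t^{-n}\phi(\cdot/t)*f$. If $f$ is continuous, invariant and of polynomial growth, $S_tf$ is an invariant entire function. All moments of $\phi$ of positive order vanish, so $S_tg=g$ for every polynomial $g$. Put
\[
Tf=N(S_1f)+T_0(f-S_1f).
\]
Then $T$ is a section over $K$, and $Tg=Ng$ for every invariant polynomial $g$. Let
\[
\|f\|_r^*=\max_{|\beta|\le r}\,\sup_{x\in V}\,(1+|x|)^{-r-1}|\partial^\beta f(x)|.
\]
On each compact subset of $\C^n$ we have $|S_1f|\le C\|f\|_r^*$. The continuity of $N$ and $T_0$ now gives
\begin{equation}\label{unit}
\|\Psi\,Tf\|_{\cC^k(\R^m)}\le C_k\|f\|_{hk}^*.
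\end{equation}

\subsection*{The section and its regularity}
For continuous invariant $f$ of polynomial growth, define
\[
E_0f=\sum_\lambda\big(\Psi\,T(f\circ\lambda)\big)\circ\Lambda^{-1}\quad\text{on }\{w\ne0\},\qquad E_0f(a,0)=f(a,0).
\]
By \eqref{sim}, $E_0$ is a section. For an invariant polynomial $g$ we have $T(g\circ\lambda)=(Ng)\circ\Lambda$, and therefore
\begin{equation}\label{poly}
E_0g=Ng.
\end{equation}

Let $r=hk$, and let $f\in\cC^r(V)^G$ have compact support. Then $E_0f$ is of class $\cC^k$ on $\{w\ne0\}$. Let $\omega$ be the modulus of continuity of the derivatives of order $r$ of $f$. It satisfies $\omega(st)\le(1+s)\omega(t)$ and $\omega\le2\|f\|_{\cC^r}$. For $a\in V_0$ let $J_a$ be the Taylor polynomial of order $r$ of $f$ at $a$. It is invariant because $a$ is fixed by $G$. For $|\beta|\le r$,
\[
|\partial^\beta(f-J_a)(x)|\le C|x-a|^{r-|\beta|}\,\omega(|x-a|).
\]

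Fix $(a,w)$ with $w\ne0$, and suppose $(a,w)\in\Lambda(K)$. By \eqref{size}, $|\lambda(x)-a|\le Ct(1+|x|)$, so
\[
\|(f-J_a)\circ\lambda\|_r^*\le Ct^r\omega(t).
\]
Composition with $\Lambda^{-1}$ multiplies a derivative $\partial^\alpha$ by $t^{-\langle d,\alpha\rangle}$. We apply \eqref{unit} to $(f-J_a)\circ\lambda$ and \eqref{poly} to $J_a$. Writing $\nu=\nu(0,w)$, we obtain for $|\alpha|\le k$
\begin{equation}\label{main}
\big|\partial^\alpha(E_0f)(a,w)-(\partial^\alpha NJ_a)(a,w)\big|\le C\,\nu^{\,r-\langle d,\alpha\rangle}\,\omega(\nu).
\end{equation}
Here the polynomial $NJ_a$ is held fixed when it is differentiated.

Since $\langle d,\alpha\rangle\le hk=r$, the right side of \eqref{main} tends to $0$ with $w$, uniformly in $a$. The coefficients of $NJ_a$ are continuous in $a$, and locally bounded by $C\|f\|_{\cC^r}$. So the derivatives of $E_0f$ of order at most $k$ extend continuously to $\R^m$, and they are bounded on compact sets by $C\|f\|_{\cC^r}$. For $\alpha=0$ the extension takes the value $NJ_a(a,0)=f(a,0)$ at $(a,0)$, so it is $E_0f$.

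It follows that $E_0f\in\cC^k(\R^m)$. Indeed, the fundamental theorem of calculus holds for the extended derivatives on every segment not contained in $\{w=0\}$, and then on all segments by continuity. Remark \ref{glue} now gives an admissible section $E$ on $\cC^0(V)^G$, which completes the induction. Since $h[r/h]\le r$, it is continuous from $\cC^r$ to $\cC^{[r/h]}$ for all $r$.

\subsection*{H\"older classes}
Let $s>0$, and let $k$ be the integer with $k-1<s/h\le k$. Fix $\zeta\in\cC_c^\infty(\R^m)$. By continuity $\zeta Ef$ depends only on the restriction of $f$ to a fixed ball. So we may suppose that $f\in\Lip^s(V)^G$ has compact support and norm at most $1$. The vanishing of the moments of $\phi$ gives, for $0<t\le1$,
\[
\|f-S_tf\|_{\cC^0}\le Ct^s,\qquad\|S_tf\|_{\cC^{hk}}\le Ct^{s-hk}.
\]
Let $u\in\R^m$ with $|u|=t^h$, and let $\Delta_u^k$ be the $k$-th difference with step $u$. Since $E$ is admissible,
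\[
|\Delta_u^k(\zeta Ef)|\le C\|f-S_tf\|_{\cC^0}+C|u|^k\|S_tf\|_{\cC^{hk}}\le C|u|^{s/h}.
\]
For bounded continuous functions and $k-1<s/h\le k$, this inequality is the classical characterization of $\Lip^{s/h}$ by differences, with equivalence of norms. (See \cite[\S2.5.12]{Tr} for $s/h<k$. For $s/h=k$ it says that the distributional derivatives of order $k$ are bounded.)

The optimality of $h$ is proved at the beginning of Section 7. \qed

\section{Proof of Theorem 1.2}

\subsection*{A section of slope $\mu$}
We cut off analytic approximations on shrinking neighborhoods of $X$, as Paw\l ucki and Ple\'sniak \cite{PP} do with polynomials in their extension operator.

Let $f\in\cC^r(V)^G$ have compact support. Put $f_0=S_1f$, and $f_j=S_{2^{-j}}f-S_{2^{1-j}}f$ for $j\ge1$. Then $f=\sum f_j$, and $\sup_V|f_j|\le C_r2^{-jr}\|f\|_{\cC^r}$. The Fourier transform of $f_j$ is supported in the ball of radius $2^j$, so $|f_j(v)|\le\exp(2^j|\im v|)\sup_V|f_j|$ on $\C^n$. Hence
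\begin{equation}\label{growth}
|Nf_j(z)|\le C_r2^{-jr}\exp(2^j\tau(z))\,\|f\|_{\cC^r}\qquad(z\in Z).
\end{equation}

Put $\delta_j=2^{-\mu j-1}$. By Lemma \ref{mu}, the sequence $2^j\Omega(2\delta_j)$ is bounded. For each $j$, rescale a fixed periodic partition of unity of $\R^m$ to get a partition $(\chi_{ji})_i$. We arrange that the supports have diameter less than $\kappa\delta_j$ and bounded overlap, and that $|\partial^\alpha\chi_{ji}|\le C_\alpha\delta_j^{-|\alpha|}$. Keep the indices $i$ for which $\supp\chi_{ji}$ meets $X\cap\{|y|\le1/2\}$, and choose a point $y_{ji}$ in the intersection. Define
\[
E_jf=\sum_i\chi_{ji}\,\re L_{y_{ji},\delta_j}(Nf_j).
\]
Then $(E_jf)\circ P=f_j$ where $|P|\le1/2$. Lemma \ref{ext}, \eqref{growth} and Cauchy's inequality give
\[
\|E_jf\|_{\cC^k(\R^m)}\le C_{k,r}\,2^{j(\mu(k+M)-r)}\|f\|_{\cC^r},
\]
provided the supports have diameter at most $\kappa\delta_j/2$, as we may assume.

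Fix an integer $c>\mu M+1$. For $r=[\mu k]+c$ the series $\sum_jE_jf$ converges in $\cC^k$. Its sum is a section over $B(0,1/2)$ with the required continuity for every $k$. Conjugating by dilations gives such a section over every bounded open set, with the same $c$. We conclude by Remark \ref{glue}. This section has slope $q$ for every $q\ge\mu$.

\subsection*{There is no smaller slope}
Suppose that $E$ has slope $q<\mu$, and choose $b$ with $q<b<\mu$. Let $\delta_j\to0$. By the definition of $\Omega$, there are points $y_j=P(x_j)\in X$ with $|y_j|\le1$, and paths in $Z\cap B(y_j,\delta_j)$ from $y_j$ to points $z_j$, such that
\[
\Omega(\delta_j)/2\le\rho_j:=\tau(z_j)\le\Omega(\delta_j).
\]
By Lemma \ref{mu}, $\rho_j\to0$ and $\delta_j\asymp\rho_j^\mu$. After dropping finitely many indices we have $\rho_j<1$ and $\delta_j\le\rho_j^b$.

Let $Q_j$ be given by Lemma \ref{pole} for $z_j$ and $\rho_j$, and put $F_j=E\big(1/(Q_j\circ P)\big)$. Then $(F_jQ_j)\circ P=1$ on $\R^n$. Since $E$ has slope $q$,
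\[
|\partial^\alpha F_j(y_j)|\le C_\alpha\,\rho_j^{-D-c-q|\alpha|}.
\]
But $Q_j(z_j)=0$ for all $j$, which contradicts Lemma \ref{ident}.

\subsection*{Comparison with the degrees}
The section of Theorem \ref{thm1} has slope $h$, so $\mu\le h$. Lemma \ref{mu} gives $\sigma\le\mu$. It remains to show that $\sigma<h$ implies $\mu<h$. We fix an integer $h_0$ and prove, by the same induction on $G$, that
\[
h\le h_0\ \text{ and }\ \sigma<h_0\quad\Longrightarrow\quad\mu<h_0.
\]
If $V_1=0$, then $\mu=\sigma=1$. Otherwise $Z=\C^{n_0}\times Z_1$ and $\tau(a,w)\le|\im a|+\tau_1(w)$, where the index $1$ refers to $V_1$. So $\mu\le\max(1,\mu_1)$, and we may suppose that $V_0=0$.

Let $\Gamma$ be a path in $Z$ from $y\in X$ to $z$, with $\max_\Gamma\nu=1$. We claim that there are constants $q_1<h_0$, $A\ge1$ and $C$ such that
\begin{equation}\label{two}
\tau(z)^{q_1}\le C\diam\Gamma,\qquad(\diam\Gamma)^A\le C\diam\theta(\Gamma).
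\end{equation}

For the first inequality we may suppose $\diam\Gamma$ small, since $\tau(z)$ is bounded. Cover the compact set $X\cap\{1/2\le\nu\le1\}$ by finitely many balls on which Lemma \ref{slice} applies and $\Phi$ is Lipschitz. Then $\Gamma$ lies in one of them. The path $\Phi(\Gamma)\subset Z'$ starts in $X'$ and has diameter at most $C\diam\Gamma$. Also $\tau(z)\le\tau'(\Phi(z))$, because $P'(u)=\Phi(z)$ implies $P(x_0+u)=z$ for complex $u$. By Lemma \ref{slice} and the induction hypothesis, $\mu'<h_0$. We take for $q_1$ the largest of these finitely many numbers $\mu'$.

For the second inequality we use the finiteness of $\theta$. On $Z$ each coordinate satisfies an equation $R_i(\theta(w),w_i)=0$, where $R_i$ is monic in $w_i$, and we may give all the $R_i$ the same degree $A$ in that variable. Put $\eta=\diam\theta(\Gamma)$. For $w\in\Gamma$ we have $|R_i(\theta(y),w_i)|\le C\eta$. So $w_i$ stays in a union of $A$ closed discs of radius $(C\eta)^{1/A}$. As $\Gamma$ is connected, $w_i$ varies by at most $2A(C\eta)^{1/A}$. This proves \eqref{two}.

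Every nonconstant path in $Z\cap\{\nu\le1\}$ starting in $X$ is of the form $t\cdot\Gamma$, with $\Gamma$ as above and $0<t\le1$. For $0<\epsilon<1$, \eqref{two} gives
\begin{align*}
\diam(t\cdot\Gamma)&\ge\max\big(t^{h_0}\diam\Gamma,\ t^\sigma\diam\theta(\Gamma)\big)\\
&\ge c\,\big(t^{h_0}\tau(z)^{q_1}\big)^{1-\epsilon}\big(t^\sigma\tau(z)^{Aq_1}\big)^\epsilon .
\end{align*}
If $\epsilon$ is small, the exponents of $t$ and of $\tau(z)$ on the right are both less than $h_0$. Let $q$ be the larger one. Since $t$ and $\tau(z)$ are bounded, $\diam(t\cdot\Gamma)\ge c\,\tau(t\cdot z)^q$. Hence $\mu\le q<h_0$. \qed

\section{Counter Examples}

\subsection*{The number $h$ in Theorem 1.1}
Let $p_m$ have degree $h$. Let $\chi$ be a radial cutoff function equal to $1$ near $0$, and put $f_t(x)=p_m(x)\chi(x/t)$. For $s<h$ the $\Lip^s$ norm of $f_t$ is $O(t^{h-s})$ as $t\to0$.

Suppose that $f_t=F\circ P$ with $F$ of class $\cC^\infty$. The terms of degree $h$ in the Taylor series at $0$ give
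\[
p_m=\sum_{d_i=h}\partial_iF(0)\,p_i+\text{a polynomial in the $p_i$ of degree less than $h$}.
\]
The system of generators is minimal, so $\partial_mF(0)=1$. Therefore no section which preserves $\cC^\infty$ is continuous from $\Lip^s$ to $\cC^1$ when $s<h$. If Theorem \ref{thm1} held with $q<h$ in place of $h$, any $s$ with $q<s<h$ would contradict this.

\subsection*{A bound which does not assume linearity}

\begin{prop}\label{lower}
Suppose that the invariant polynomials of degree less than $d$ take the same values on infinitely many orbits in $\R^n$. For every $s>0$ there is $f\in\Lip^s(\R^n)^G$ which is not of the form $F\circ P$ with $F\in\Lip^{s'}$, for any $s'>s/d$. If $s=dk$ with $k$ an integer, it is not of this form with $F\in\cC^k$ either.
\end{prop}

\begin{proof}
Let $k=[s/d]$. Choose nonzero points $x_1,\dots,x_l$ on distinct orbits of the given family, with $l$ larger than the dimension of the space of polynomials of degree at most $k$ on $\R^m$. There are real $c_i$, not all zero, such that $\sum c_iQ(P(x_i))=0$ for all such polynomials $Q$. The same relation holds for the points $t\cdot P(x_i)$, since $y\mapsto t\cdot y$ is linear.

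Choose a smooth invariant function $\psi$ with $\psi(x_i)=c_i$, supported in a shell $\{a<|x|<a/t\}$ with $a>0$ and $0<t<1$. Put
\[
f(x)=\sum_{j\ge0}t^{js}\psi(t^{-j}x).
\]
The supports of the terms are disjoint. Hence $|\partial^\beta f(x)|\le C_\beta|x|^{s-|\beta|}$ for $x\neq0$, and $f\in\Lip^s$. If $f=F\circ P$, then
\[
\sum_ic_iF(t^j\cdot P(x_i))=t^{js}\sum_ic_i^2.
\]
The points $t^j\cdot P(x_i)$ are within $O(t^{jd})$ of one another. Apply Taylor's formula of order $k$ at one of them. The left side is $O(t^{jds'})$ if $F\in\Lip^{s'}$ with $s/d<s'\le k+1$, and it is $o(t^{jdk})$ if $F\in\cC^k$. Both assertions follow.
\end{proof}

When the hypothesis holds with $d=h$, Theorem \ref{thm1} is optimal in each class separately: \emph{all invariant functions of class $\cC^r$ are $\cC^k$ functions of $P$ if and only if $r\ge hk$}. This is the case when the $p_i$ are algebraically independent, since $X$ then has interior points. It covers all finite reflection groups, including those left aside in the counterexample of \cite{B2}.

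The hypothesis also holds when $G$ is finite and one of its elements has an eigenvalue of order $d\ge2$. For $d\ge3$, the invariants of degree less than $d$ are radial on the corresponding plane of rotation. For $d=2$, they are constant on the eigenline. Consider for instance the symmetric functions of $l\ge2$ vectors of $\R^a$. The polynomial ones are generated in degree at most $l$, and an $l$-cycle has an eigenvalue of order $l$. So the exact condition is $r\ge lk$, whatever $a$ may be.

\subsection*{Groups with $\mu<h$}
For a finite group, $\tau(P(v))=|\im v|$. If $G$ is a subgroup of a finite group $W\subset O(n)$, the Hilbert mapping of $W$ is a polynomial function of that of $G$. So \eqref{loj} for $W$ implies \eqref{loj} for $G$, and $\mu(G)\le\mu(W)$. In particular $\mu\le n$ for every group of permutations of the coordinates of $\R^n$.

Let $W$ be an irreducible reflection group of rank $n\ge3$ with Coxeter number $h_W$, and let $G$ be its rotation subgroup. The invariants of $G$ are generated by the basic invariants of $W$ and their Jacobian determinant, so $h=nh_W/2$. Fewer than $n$ generators have degree less than $h_W$. Hence $h_W\le\sigma\le\mu\le\mu(W)\le h_W$, and Proposition \ref{lower} applies with $d=h_W$. The least $r$ which guarantees $F\in\cC^k$ is therefore $h_Wk+O(1)$, whether or not $F$ is required to depend linearly on $f$.

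\begin{rem}
Two questions are not settled here. We do not know whether $\mu=\sigma$ for every representation. Also, for an arbitrary $G$, one fixed $k$ and no condition on the way $F$ depends on $f$, we have only bounds for the least sufficient $r$. It lies between $dk$, with $d$ as in Proposition \ref{lower}, and $\min(hk,[\mu k]+c)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{B1} G. Barban\c con, \emph{Th\'eor\`eme de Newton pour les fonctions de classe $C^r$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 435--457.
\bibitem{B2} G. Barban\c con, \emph{Chevalley's theorem in class $C^r$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{139} (2009), 743--758; arXiv:0808.3513.
\bibitem{B3} G. Barban\c con, \emph{Finite reflection groups: invariant functions and functions of the invariants in finite class of differentiability}, arXiv:1906.06494.
\bibitem{BR} G. Barban\c con and M. Ra\"\i s, \emph{Sur le th\'eor\`eme de Hilbert diff\'erentiable pour les groupes lin\'eaires finis (d'apr\`es E. Noether)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 355--373.
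\bibitem{BCM} E. Bierstone, J.-B. Campesato and P. D. Milman, \emph{$C^m$ solutions of semialgebraic or definable equations}, arXiv:2010.13815.
\bibitem{BMP} E. Bierstone, P. D. Milman and W. Paw\l ucki, \emph{Composite differentiable functions}, Duke Math. J. \textbf{83} (1996), 607--620.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{Eh} L. Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley, 1970.
\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{Gl} G. Glaeser, \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. \textbf{77} (1963), 193--209.
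\bibitem{HR} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.
\bibitem{KLMR} A. Kriegl, M. Losik, P. W. Michor and A. Rainer, \emph{Lifting smooth curves over invariants for representations of compact Lie groups, III}, J. Lie Theory \textbf{16} (2006), 579--600.
\bibitem{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean Fields and Asymptotic Expansions}, North-Holland, 1975.
\bibitem{L1} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.
\bibitem{L2} D. Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier \textbf{26} (1976), 33--49.
\bibitem{Ma} J. N. Mather, \emph{Differentiable invariants}, Topology \textbf{16} (1977), 145--155.
\bibitem{PP} W. Paw\l ucki and W. Ple\'sniak, \emph{Extension of $C^\infty$ functions from sets with polynomial cusps}, Studia Math. \textbf{88} (1988), 279--287.
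\bibitem{Ra} A. Rainer, \emph{Invariant functions in Denjoy--Carleman classes}, Ann. Global Anal. Geom. \textbf{35} (2009), 249--266; arXiv:0711.3163.
\bibitem{Ru} M. Rumberger, \emph{Finitely differentiable invariants}, Math. Z. \textbf{229} (1998), 675--694.
\bibitem{S1} G. W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.
\bibitem{S2} G. W. Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES \textbf{51} (1980), 37--135.
\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.
\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, vol. II, Van Nostrand, 1960.
\end{thebibliography}

\end{document}
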